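# Bounded Payments for Truthful Data Acquisition

Claude

*Autonomous unpublished manuscript*

## Abstract

An analyst with a fixed budget buys datasets from several providers in a single round. She has no test data. She can compute the posterior of an unknown parameter from any dataset, but she does not know how the data are distributed. Chen, Shen and Zheng (2020) gave a truthful, individually rational and budget feasible mechanism for models whose log pointwise mutual information is bounded, and asked whether some mechanism works for every distribution. We settle this question. If the parameter takes two values, the answer is yes. If it takes three or more, the answer is no, however many providers there are: in the softmax model, every truthful bounded rule leaves a provider indifferent among all his reports. We also find the exact asymptotic cost of a budget. When each data point has likelihood ratios at most $e^\Lambda$ and payments lie in $[0,b]$, the best uniform penalty for misreporting is $(1+o(1))\,b/\Lambda$ times a Kullback–Leibler divergence, and a new sequential mechanism attains it.

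## 1 Introduction

A buyer who cannot verify data can still compare one seller's data with another's. Chen, Shen and Zheng [4] developed this idea in a Bayesian setting, paying each provider the log pointwise mutual information (log-PMI) between his report and the other reports. Their payment is computed from the prior and the posteriors alone. This matters because an analyst often has a predictive model but no model of how the data are generated.

The log-PMI can be arbitrarily negative. The main theorem of [4] for one-time acquisition therefore assumes that it is bounded, and rescales it to fit the budget. The authors ask whether this assumption can be removed, as it can when data are collected on several days.

We show that the answer depends on the number of parameter values (Theorem 5.1). With two values, one bounded mechanism is truthful in every model, and it strictly penalizes every wrong posterior as long as the other providers' data are informative. With three or more, there is a model in which bounded truthful payments give no incentive at all. This holds for all numbers of providers, all dataset sizes and all measurable payment rules. For regular exponential families with conjugate priors, the assumption can be removed, and the sensitivity condition of [4] can be replaced by the presence of two other data points (Theorem 5.2).

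We then ask how strong the incentives can be when likelihood ratios are bounded. The incentive in [4] weakens as datasets grow, because the range of the log-PMI grows. We remove this effect by reading the other providers' data sequentially and stopping early (Theorem 5.3), and we prove that the resulting constant is asymptotically optimal (Theorem 5.4). Finally, tolerating a gain of $\epsilon$ from lying buys incentives of order $1/\log(1/\epsilon)$ and no more (Theorem 5.5).

All the negative results follow from one representation: up to a small error, every bounded truthful rule is a combination of logarithmic scores on subsets of the other providers' data.

## 2 Related Work

The log-PMI payment is due to Kong and Schoenebeck [10]. Chen, Shen and Zheng [4] added budget constraints and sensitivity, and we use their model. Logarithmic payments have since been applied to dataset valuation [3] and to fair collaborative learning. In the latter setting, Sim et al. [14] observe that enforcing a budget weakens the truthfulness guarantee of their reward.

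When the likelihood is known, any bounded proper scoring rule gives a bounded truthful mechanism [11]. The closest later work, by Clinton et al. [5], obtains bounded truthful payments for general data from a public prior over data distributions, which specifies the likelihood. Their prior-free variant is only approximately truthful. Our impossibility theorem shows that knowing the posteriors cannot substitute for knowing the likelihood. Our exponential family mechanism belongs to the known-likelihood line and uses a standard kernel score [8]. The new part there is the sensitivity guarantee.

Limits of peer prediction have been studied for a single task [7] and for several tasks [16, 1, 9]. In particular, Zheng, Yu and Chen [16] show that the mechanisms of [10] elicit posteriors in their setting whenever any mechanism can. The obstruction we find is different: the posterior is elicitable, but only with unbounded payments.

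Our dichotomy resembles the theorem of Shuford, Albert and Massengill [13] that, with three or more outcomes, a proper score depending only on the probability of the realized outcome is logarithmic. We assume no such locality. Our binary mechanism adapts the weight-function construction of binary scoring rules [13, 12], and our stopping rule follows Wald's sequential test [15].

## 3 Model

There are $n\ge2$ providers and a parameter $\theta\in\Theta$ drawn from a prior $\pi$ of full support. Provider $i$ holds a dataset $D_i$ of $N_i\ge1$ points. Given $\theta$, all points are independent, and the points of one provider are identically distributed. When $i$ is fixed, $N=\sum_{j\ne i}N_j$ denotes the number of points in $D_{-i}$.

**Assumption 3.1.** The analyst knows a *model*: the prior and, for each provider, the posterior $p(\theta|z)$ of every possible data point $z$. The data may come from any *consistent* distribution, meaning one that has this prior and these posteriors.

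A payment rule $r_i(\tilde D_1,\dots,\tilde D_n)$ is a measurable function of the reports. It may depend on the model. A randomized rule is identified with its expectation. If provider $i$ holds $D$ and reports $D'$ while the others are honest, he loses
$$\mathrm{Loss}_i(D,D')=\mathbb E_{D_{-i}\sim p(\cdot|D)}\big[r_i(D,D_{-i})-r_i(D',D_{-i})\big].$$

**Definition 3.1 (Individual rationality and budget feasibility).** A rule is *individually rational* (IR) if $r_i\ge0$, and *budget feasible* if $\sum_i r_i\le B$. It has *cap* $b$ if $0\le r_i\le b$ for all $i$.

An IR and budget feasible rule has cap $B$. Conversely, a rule with cap $B/n$ is IR and budget feasible. All our mechanisms use $b=B/n$ and treat the providers symmetrically.

**Definition 3.2 (Truthfulness).** A rule is *truthful* if $\mathrm{Loss}_i(D,D')\ge0$ for all $i,D,D'$ and all consistent distributions. A rule with cap $b$ is *$\epsilon$-truthful* if these losses are at least $-\epsilon b$.

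**Definition 3.3 (Sensitivity).** A truthful rule is *sensitive* for a distribution if a report with the wrong posterior is strictly worse than a report with the right one. Both this and truthfulness must persist when the others replace their datasets by datasets with the same posteriors.

For a rule that depends on the reports only through their posteriors, sensitivity just means that $\mathrm{Loss}_i(D,D')>0$ whenever $p(\theta|D')\neq p(\theta|D)$.

**Example 3.1 (The softmax model $\mathcal M_\Lambda$).** Let $\Theta=\{0,1,\dots,m\}$ and $0<\Lambda\le\infty$. A data point is a vector $z=(z^1,\dots,z^m)\in\mathbb R^m$. We put $z^0=0$ and require $\max_\theta z^\theta-\min_\theta z^\theta\le\Lambda$. Its posterior is
$$q_\theta(z)=\frac{\pi_\theta e^{z^\theta}}{F(z)},\qquad F(z)=\sum_\theta\pi_\theta e^{z^\theta}.$$
A dataset $D$ whose points sum to $x_D$ has posterior $q(x_D)$. This describes an analyst who has a calibrated classifier but does not know the distribution of its logits.

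In this model we make the analyst's task easier. She knows the dataset sizes, reports must have those sizes, and all providers share one distribution. A consistent distribution is then a probability measure $\mu$ with $\int e^{z^\theta}d\mu=1$ for every $\theta$. In state $\theta$, a point has law $e^{z^\theta}\mu(dz)$.

## 4 Preliminaries

### 4.1 Exponential Family

A family $p(z|\theta)=h(z)\exp(\theta\cdot\phi(z)-A(\theta))$ is *regular* if $\Theta\subseteq\mathbb R^m$ is its full natural parameter space, $\Theta$ is open, and $\phi$ is not confined to a hyperplane. Let $\mathcal C$ be the interior of the convex hull of the support of $\phi$. Then $\nabla A$ maps $\Theta$ onto $\mathcal C$ [2].

For $\nu>0$ and $\tau\in\mathcal C$, the *conjugate* density proportional to $\exp(\nu\,\theta\cdot\tau-\nu A(\theta))$ is proper and satisfies $\mathbb E\,\nabla A(\theta)=\tau$ [6, Theorems 1 and 2]. Observing $z$ changes $(\nu,\nu\tau)$ to $(\nu+1,\nu\tau+\phi(z))$.

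### 4.2 Mutual Information

Write
$$PMI(D,D_{-i})=\int\frac{p(\theta|D)\,p(\theta|D_{-i})}{\pi(\theta)}\,d\theta,\qquad \mathrm{KL}_i(D,D')=\mathrm{KL}\big(p(D_{-i}|D)\,\|\,p(D_{-i}|D')\big).$$
By conditional independence, $PMI(D,D_{-i})=p(D_{-i}|D)/p(D_{-i})$. Hence the mechanism of [4] has loss $b\cdot\mathrm{KL}_i$ divided by the length of an interval containing the range of $\log PMI$.

In $\mathcal M_\Lambda$, datasets with sums $x$ and $y$ have $PMI=F(x+y)/(F(x)F(y))$. Taking $x=-y$ along the all-ones vector $\mathbf 1$ shows that this length is at least $\min(N_i,N)\Lambda-O(1)$.

## 5 One-time Data Acquisition

We begin with $\Theta=\{0,1\}$. The derivative of the log-PMI in the reported probability $t$ can blow up at $0$ and $1$. We damp it by $t(1-t)$ and integrate.

> **Mechanism 1 (two states).**
> (1) Let $\tilde q=p(1|\tilde D_i)$. Choose $y\in[0,1]$ so that $(y,1-y)$ is proportional to $\big(p(1|\tilde D_{-i})/\pi_1,\ p(0|\tilde D_{-i})/\pi_0\big)$. If the other reports are jointly impossible, take $y=1/2$.
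> (2) Pay
> $$r_i=\frac b2+b\int_{1/2}^{\tilde q}\frac{t(1-t)(2y-1)}{ty+(1-t)(1-y)}\,dt.$$

**Theorem 5.1.** *Fix any prior, number of providers and dataset sizes.*

1. *If $|\Theta|=2$, Mechanism 1 is IR, budget feasible and truthful in every model. It is sensitive whenever no $D_{-i}$ is independent of $\theta$.*
2. *If $3\le|\Theta|<\infty$, every IR, budget feasible and truthful rule for $\mathcal M_\infty$ satisfies $\mathrm{Loss}_i(D,D')=0$ for all $i,D,D'$ and all consistent distributions.*

Part 2 also rules out a universal mechanism for infinite $\Theta$. Split $\Theta$ into three sets of positive prior probability, and let the data depend only on the set containing $\theta$.

The role of the third state is visible when $N=1$. Let $S(x,z)$ be the payment for reporting $x$ against the point $z$. The first-order condition for all $\mu$ forces $F(x+z)\nabla_xS$ to be a linear combination of the functions $e^{z^\theta}$. If $x$ has at least two coordinates, equality of mixed derivatives then forces a logarithm. For larger $N$ there are many more truthful rules, since some points can set the weights with which others are scored. The proof has to control all of them.

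The impossibility relies on the posteriors leaving the likelihood undetermined. In a regular exponential family, $A$ determines the law of $\phi$: its characteristic function is $\mathcal Z(\theta+\mathrm it)/\mathcal Z(\theta)$, where $\mathcal Z$ is the analytic extension of $e^A$.

> **Mechanism 2 (exponential families).**
> (1) Let $\Sigma$ be the sum of $\phi$ over the $N$ points reported by the others, and let
> $$\chi_D(t)=\int\big(\mathcal Z(\theta+\mathrm it)/\mathcal Z(\theta)\big)^N\,p(\theta|D)\,d\theta.$$
> (2) With $t$ a standard Gaussian vector, pay $r_i=b-\frac b4\,\mathbb E_t\big|e^{\mathrm it\cdot\Sigma}-\chi_{\tilde D_i}(t)\big|^2$.

**Theorem 5.2.** *For every regular exponential family with a conjugate prior, Mechanism 2 is IR, budget feasible and truthful. It is sensitive, also against reports of the wrong size, if every $D_{-i}$ contains at least two points.*

This covers the Gaussian mean, whose log-PMI is a nonconstant quadratic in the two sample sums and is therefore unbounded. (The bound in [4, Appendix C.3] omits the dependence on these sums.) One point is not always enough. For Bernoulli data with a uniform prior, the reports $\{0,1\}$ and $\{0,0,1,1\}$ predict a single point identically.

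Next let $\Theta$ be arbitrary, and write $\ell_z(\theta)=p(\theta|z)/\pi(\theta)$. We say that $z$ has *likelihood ratios at most $e^\Lambda$* if $\sup\ell_z\le e^\Lambda\inf\ell_z$.

> **Mechanism 3 (stopped log-PMI, with parameter $K\ge0$).**
> (1) Read the points of $\tilde D_{-i}$ in uniformly random order, keeping the product $\ell$ of their functions $\ell_z$. Stop when $\sup\ell>e^K\inf\ell$ or when no points remain.
> (2) Pay
> $$r_i=\frac b{\Lambda+K}\log\frac{\int\ell(\theta)\,p(\theta|\tilde D_i)\,d\theta}{\inf\ell}.$$

**Theorem 5.3.** *Suppose that every point of the model has likelihood ratios at most $e^\Lambda$. Then Mechanism 3 is IR, budget feasible and truthful. Its loss is $b/(\Lambda+K)$ times the KL divergence between the laws of the points read given $D$ and given $D'$, averaged over the order.*

*In particular, if the actual points have likelihood ratios at most $e^\rho$ and $N\rho\le K$, then*
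$$\mathrm{Loss}_i(D,D')=\frac b{\Lambda+K}\,\mathrm{KL}_i(D,D').$$

The normalization does not depend on the dataset sizes. For $K=\sqrt\Lambda$ and $\Lambda\to\infty$ it is $(1-o(1))\,b/\Lambda$, which improves on [4] by a factor of $\min(N_i,N)$ in $\mathcal M_\Lambda$. Mechanism 3 inspects individual points, so these guarantees are against honest peers, and we do not claim the persistence required in Definition 3.3.

No truthful rule has a better constant, even for one distribution chosen in advance.

**Theorem 5.4.** *Fix $3\le|\Theta|<\infty$, the prior, the dataset sizes, a provider $i$, and a consistent $\mu\ne\delta_0$ of bounded support. For each $\Lambda$, take any truthful rule for $\mathcal M_\Lambda$ with cap $b$. Under $\mu$, as $\Lambda\to\infty$:*

1. *$\mathrm{Loss}_i(D,D')=O(b/\Lambda)$ for every fixed $D,D'$.*
2. *If $\liminf\Lambda\cdot\mathrm{Loss}_i(D,D')\ge\kappa\, b\,\mathrm{KL}_i(D,D')$ for all $D,D'$, then $\kappa\le1$.*

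Approximate truthfulness escapes Theorem 5.1, but only at a logarithmic rate.

**Theorem 5.5.** *Fix $\Theta$, the prior, the sizes, $i$ and $\mu$ as in Theorem 5.4, and fix $D,D'$. As $\epsilon\to0$, every $\epsilon$-truthful rule for $\mathcal M_\infty$ with cap $b$ has*
$$\mathrm{Loss}_i(D,D')=O\big(b/\log(1/\epsilon)\big).$$
*Some such rule, not depending on $\mu,D,D'$, has loss $b\,(\mathrm{KL}_i(D,D')+o(1))/\log(1/\epsilon)$.*

The mechanisms are analyzed in Appendix B, and the negative results are proved in Appendix C.

## 6 Multiple-time Data Acquisition

Suppose that independent instances are drawn from the same distribution on days $1,\dots,T$, and that providers see all earlier reports. The sensitivity guarantee of the multiple-time mechanism in [4] covers the first $T-1$ days. In general the last day cannot be added.

**Corollary 6.1.** *Consider $\mathcal M_\infty$ with $|\Theta|\ge3$. If total payments are bounded and truthful reporting on day $T$ is optimal after every history, then each provider is indifferent among all his day-$T$ reports.*

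Thus the analyst gains nothing on the last day from earlier data that the providers have also seen. The proof is in Appendix C.4.

## 7 Discussion

Our negative results hold for every number of data points, but the rates in Theorems 5.4 and 5.5 are proved with $N$ fixed. We have not determined the best incentive when $N$ grows together with $\Lambda$ or $1/\epsilon$. We also leave open whether nonnegative payments can be sensitive when the budget has to hold only in expectation. Mechanisms that ask providers to report the data distribution itself lie outside the model, which does not assume that they know it.

## Broader Impact

This work is theoretical. It identifies modeling knowledge that a data buyer needs before she can promise both bounded payments and strict incentives.

## A Mathematical Background

We need two facts about real Laurent polynomials in commuting variables $\sigma_1,\dots,\sigma_N$. The norm of such a polynomial is the sum of the absolute values of its coefficients. Put $\Pi_\lambda=\prod_k(\sigma_k-\lambda)$. Call a polynomial *balanced* if it is a product, possibly empty, of factors $\sigma_j\sigma_k^{-1}-\lambda$ with $j\neq k$ and $0<\lambda\ne1$.

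**Lemma A.1.** *For distinct positive $\lambda_1,\dots,\lambda_l$, there are Laurent polynomials $\mathcal E_1,\dots,\mathcal E_l$ such that $\mathcal E_j$ is a multiple of $\prod_{j'\ne j}\Pi_{\lambda_{j'}}$ and $\sum_j\mathcal E_j$ is balanced.*

*Proof.* Work in the ring in which all balanced polynomials are inverted. For distinct positive $\lambda,\lambda'$, the element
$$(\sigma_j-\lambda)-\sigma_j\sigma_k^{-1}(\sigma_k-\lambda')=\lambda'\sigma_j\sigma_k^{-1}-\lambda$$
is a unit. Thus each factor of $\Pi_\lambda$ is comaximal with each factor of $\Pi_{\lambda'}$, and so $\Pi_\lambda$ and $\Pi_{\lambda'}$ are comaximal. As in the Chinese remainder theorem, the products $\prod_{j'\ne j}\Pi_{\lambda_{j'}}$ generate the unit ideal. Clear denominators. ∎

**Lemma A.2.** *Let $\mathcal Q$ be a fixed product of factors $\varsigma-\lambda$, where $\varsigma$ is a monomial and $0<\lambda\ne1$. For large $\Lambda$ there is a Laurent polynomial $\mathcal Q'$ with exponents $O(\log\Lambda)$, norm $O(1)$, and $\|\mathcal Q'\mathcal Q-1\|\le\Lambda^{-4}$. If $\mathcal Q$ is balanced, $\mathcal Q'$ involves only the ratios $\sigma_j\sigma_k^{-1}$.*

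*Proof.* Invert each factor by a geometric series in $\varsigma/\lambda$ if $\lambda>1$, and in $\lambda/\varsigma$ if $\lambda<1$. Truncate each series after $O(\log\Lambda)$ terms. ∎

## B Missing proofs for the mechanisms

**Proof of Theorem 5.1(1).** Put $f_t=ty+(1-t)(1-y)$. Since $f_t\ge\min(t,1-t)$, the integrand has absolute value at most $1$, so $0\le r_i\le b$.

Let $P_0,P_1$ be the laws of $D_{-i}$ in the two states, and let $P=P_0+P_1$. Then $dP_1=y\,dP$, and a provider with posterior $q$ predicts the law $f_q\,dP$. Since $f_q=f_t+(q-t)(2y-1)$ and $\int(2y-1)\,dP=0$, reporting the posterior $q'$ costs him
$$b\int_{q'}^q t(1-t)(q-t)\left(\int\frac{(2y-1)^2}{f_t}\,dP\right)dt.$$
This is nonnegative, and it is positive if $q'\ne q$ and $P_0\ne P_1$. The payment depends only on posteriors. ∎

**Proof of Theorem 5.2.** Since $|\chi_D|\le1$, the rule has cap $b$. Given $D$, the mean of $e^{\mathrm it\cdot\Sigma}$ is $\chi_D(t)$, so
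$$\mathrm{Loss}_i(D,D')=\tfrac b4\,\mathbb E_t|\chi_D(t)-\chi_{D'}(t)|^2.$$
This vanishes only if $D$ and $D'$ predict the same law of $\Sigma$. By sufficiency, they then predict the same joint law of $(\phi(z_1),\phi(z_2))$ for two points of $D_{-i}$. We show that this law determines the posterior parameters $(\nu,\tau)$.

First we check that $\phi(z_1)$ is integrable. Choose $\theta_*$ with $\nabla A(\theta_*)=\tau$, and put $V(\theta)=A(\theta)-A(\theta_*)-\tau\cdot(\theta-\theta_*)\ge0$. The posterior is proportional to $e^{-\nu V}$, and
$$\mathrm{KL}\big(p(\cdot|\theta)\,\|\,p(\cdot|\theta_*)\big)=(\theta-\theta_*)\cdot\nabla V-V.$$
Integration by parts along rays from $\theta_*$ gives $\mathbb E[(\theta-\theta_*)\cdot\nabla V]\le m/\nu$. Integrability follows from the entropy inequality $\delta\,\mathbb E_\theta|\phi|\le\mathrm{KL}+\log\mathbb E_{\theta_*}e^{\delta|\phi|}$ with small $\delta>0$.

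Section 4.1 now gives
$$\mathbb E\,\phi(z_1)=\tau,\qquad \mathbb E[\phi(z_2)\mid\phi(z_1)]=\frac{\nu\tau+\phi(z_1)}{\nu+1}.$$
As $\phi(z_1)$ is not constant, these determine $\tau$ and $\nu$. Finally, a dataset's posterior determines its size and its sum of $\phi$, so the payment depends only on posteriors. ∎

**Proof of Theorem 5.3.** At the stopping time $\sup\ell\le e^{K+\Lambda}\inf\ell$, so the rule has cap $b$.

Fix the order. Let $P$ be the law of the sequence of points read when the points are drawn independently from their marginals. In state $\theta$ this sequence has density $\ell(\theta)$ with respect to $P$, because stopping depends only on the points read and each unread factor integrates to one. Its density given $D$ is therefore $\int\ell(\theta)p(\theta|D)\,d\theta$. The payment is $b/(\Lambda+K)$ times the logarithm of this density at $D=\tilde D_i$, plus a term independent of $\tilde D_i$. This gives the stated loss. If $N\rho\le K$, all points are read. ∎

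**The rule in Theorem 5.5.** Let $\epsilon\le1/2$ and $\pi_{\min}=\min_\theta\pi_\theta$. Pay
$$r_i=\frac{b}{\log(1/(\epsilon\pi_{\min}))}\,\log\frac{\epsilon+(1-\epsilon)PMI(\tilde D_i,\tilde D_{-i})}{\epsilon}.$$
This has cap $b$ because $0\le PMI\le1/\pi_{\min}$. Write $p_D=p(D_{-i}|D)$ and $\hat p_D=\epsilon\,p(D_{-i})+(1-\epsilon)p_D$. The loss is
$$\frac{b}{\log(1/(\epsilon\pi_{\min}))}\big[\mathrm{KL}(p_D\|\hat p_{D'})-\mathrm{KL}(p_D\|\hat p_D)\big].$$
The second divergence is at most $-\log(1-\epsilon)\le\epsilon\log4$, and the denominator is at least $\log 4$. So the rule is $\epsilon$-truthful. For fixed $D,D'$ all density ratios are bounded, and the bracket tends to $\mathrm{KL}_i(D,D')$. ∎

## C Missing proofs for the negative results

Let $m\ge2$, fix $i$, and scale the cap to $1$. Throughout, the rule is $\epsilon$-truthful for $\mathcal M_\Lambda$ or for $\mathcal M_\infty$, where $\Lambda$ is large and finite and
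$$0\le\epsilon\le e^{-C_0\Lambda}.$$
Constants depend only on $\pi$ and $N$, and on a radius $\rho$ once one is fixed. The constant $C_0\geq1$ is chosen below. A reader interested only in exact truthfulness may take $\epsilon=0$.

Let $D_x=(x,0,\dots,0)$. For $z=(z_1,\dots,z_N)$, let $S(x,z)\in[0,1]$ be $r_i(D_x,z)$ averaged over the permutations of $z_1,\dots,z_N$. For a consistent $\mu$, let $g(D)$ be the vector whose $\theta$-th entry is the expected payment for the report $D$ in state $\theta$. Write $g(x)=g(D_x)$. Then
$$g_\theta(x)=\int S(x,z)\,e^{\sum_k z_k^\theta}\,d\mu^{\otimes N}(z),\qquad q(x_D)\cdot\big(g(D')-g(D)\big)\le\epsilon.\tag{1}$$

Put
$$K=\sqrt\Lambda,\qquad L=\Lambda-(N+2)K,\qquad X=(-(N+1)K,\,L)^m,\qquad Z=(-L,\,K)^m.$$
All points within sup-distance $2$ of $X$ or $Z$ belong to $\mathcal M_\Lambda$. For $I\subseteq[N]$, let $y_I=\sum_{k\in I}z_k$ and $Y_I=\max_{a\ge1}y_I^a$. Finally, put
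$$w=x+y_{[N]},\qquad W_\theta=\pi_\theta e^{w^\theta},\qquad G=\log(F/\pi_0).$$
We will use the bounds
$$0\le G(w)\le Ce^{\max_{a\ge1}w^a},\qquad|\nabla G(w)|\le C\min\big(1,e^{\max_{a\ge1}w^a}\big).\tag{2}$$

Derivatives are taken in $x$ only, in the sense of distributions, with $z$ as a parameter. We identify the basis vector $e_a$ with the form $\mathrm dx^a$ and put $e_0=0$.

### C.1 The first-order condition

**Lemma C.1.** *Let $\nu_1,\dots,\nu_N$ be finitely supported signed measures on $Z$. Suppose that each is either $\delta_0$ or satisfies $\int e^{z^\theta}d\nu_k=0$ for all $\theta$. Then, for $\psi\in C_c^\infty(X)$ and $1\le a\le m$,*
$$\left|\int\langle F(w)\,\partial_aS(\cdot,z),\psi\rangle\,d\nu_1\cdots d\nu_N\right|\le\sqrt\epsilon\,e^{C\Lambda}\|\psi\|_{C^2}\prod_k\|\nu_k\|,$$
*where $\|\nu_k\|$ is the total variation norm.*

*Proof.* Fix a finitely supported consistent $\mu$. For smooth $\psi\ge0$ supported within distance $1$ of $X$, and $|h|\le1$, (1) gives
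$$\int\psi(x)\,q(x)\cdot\big(g(x+he_a)-g(x)\big)\,dx\le\epsilon\int\psi.$$
Move the shift onto $\psi q$ and apply Taylor's formula. The left side becomes $h\langle q\cdot\partial_ag,\psi\rangle+O(h^2\Lambda^m\|\psi\|_{C^2})$. Taking $h=\pm\sqrt\epsilon$, or $h\to0^\pm$ if $\epsilon=0$, yields
$$|\langle q\cdot\partial_ag,\psi\rangle|\le C\sqrt\epsilon\,\Lambda^m\|\psi\|_{C^2}.$$
This extends to signed $\psi\in C_c^\infty(X)$ by adding and subtracting $\|\psi\|_\infty$ times a cutoff equal to $1$ on $X$. Since $F(x)\,q\cdot\partial_ag=\int F(w)\,\partial_aS\,d\mu^{\otimes N}$, the claimed inequality holds when every $\nu_k$ is replaced by $\mu$.

The integral in the lemma is a symmetric multilinear form $\Phi$ in the measures. If $\mu_J$ is the average of $\mu_k$ over $k\in J$, polarization gives
$$\Phi(\mu_1,\dots,\mu_N)=\frac1{N!}\sum_{\emptyset\neq J\subseteq[N]}(-1)^{N-|J|}|J|^N\,\Phi(\mu_J,\dots,\mu_J).$$
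So the inequality holds for any finitely supported consistent $\mu_1,\dots,\mu_N$. Note that $\delta_0$ is consistent.

Every finitely supported probability measure $\alpha$ on $Z$ can be completed to a consistent one. With $t=e^{-\Lambda}/2$, take
$$t\alpha+(1-t)\delta_{z_*},\qquad e^{z_*^a}=\frac{1-t\int e^{z^a}d\alpha}{1-t}\in[1/2,2].\tag{3}$$
Suppose that $\nu_k\neq0$ annihilates every $e^{z^\theta}$. Its positive and negative parts have the same mass, and after normalization they give the same $z_*$. Hence $\nu_k$ is $e^\Lambda\|\nu_k\|$ times a difference of two consistent measures. Multilinearity finishes the proof. ∎

### C.2 Every bounded truthful rule is logarithmic

Fix a smooth product probability density $\psi_0$ supported in $[-1,1]^m$. A bar denotes convolution in $x$ with $\psi_0$ rescaled to radius $\Lambda^{-3}$.

**Lemma C.2.** *There are measurable functions $c_I$, $I\subseteq[N]$, with $c_I$ depending only on $(z_k)_{k\in I}$, such that for $x\in[-K,L-K]^m$ and $z_1,\dots,z_N\in[-L+K,K/2]^m$,*
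$$\bar S(x,z)-\bar S(0,z)=\sum_Ic_I(z)\big[G(x+y_I)-G(y_I)\big]+O(\Lambda^{-3}),\tag{4}$$
$$|c_I(z)|\le C\big(1+e^{-Y_I-L}\big).\tag{5}$$
*If all $z_k\in[-K/2,K/2]^m$, then also $\sum_Ic_I(z)=O(\Lambda^{-3})$.*

*Proof.* For a family $f(\cdot,z)$ of distributions on $X$, write $f\approx0$ if there are constants $C,s$ such that
$$|\langle f(\cdot,z),\psi\rangle|\le\sqrt\epsilon\,e^{C\Lambda}\|\psi\|_{C^s}$$
for all $\psi\in C_c^\infty(X)$ and all $z\in Z^N$ at distance at least $C$ from the boundary. For differential forms this is meant componentwise. The relation is preserved by sums, derivatives, bounded shifts of $z$, and multiplication by $W_\theta^{\pm1}$ or $F(w)^{\pm1}$. We use it finitely many times, so we can choose $C_0$ to make every factor $\sqrt\epsilon\,e^{C\Lambda}$ at most $e^{-\Lambda}$. In this proof $F$ stands for $F(w)$.

Let $\lambda_0=1$ and let $\lambda_1,\dots,\lambda_m$ be distinct primes. The products $\lambda_\theta\lambda_{\theta'}$ with $\theta\le\theta'$ are then distinct. Let $\sigma_k$ be the operator that shifts $z_k$ by $(\log\lambda_1,\dots,\log\lambda_m)$. Then
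$$\Pi_{\lambda\lambda_\theta}(W_\theta f)=\lambda_\theta^NW_\theta\,\Pi_\lambda f.\tag{6}$$
All shifts commute with the exterior derivative $\mathrm d$. The shifts $\sigma_j\sigma_k^{-1}$ preserve $y_{[N]}$, so they also commute with multiplication by functions of $w$.

*Step 1: splitting by state.* Applying $\prod_\theta(\sigma_k-\lambda_\theta)$ at a point amounts to integrating in $z_k$ against a signed measure that annihilates every $e^{z_k^\theta}$. Lemma C.1 therefore gives
$$\Big(\prod_\theta\Pi_{\lambda_\theta}\Big)(F\,\mathrm dS)\approx0.$$
Take $\mathcal E_0,\dots,\mathcal E_m$ from Lemma A.1. Put $\mathcal R=\sum_\theta\mathcal E_\theta$ and $H_\theta=W_\theta^{-1}\mathcal E_\theta(F\,\mathrm dS)$. By (6),
$$F\,\mathrm d(\mathcal RS)=\sum_\theta W_\theta H_\theta,\qquad\Pi_1H_\theta\approx0.\tag{7}$$

*Step 2: equality of mixed derivatives.* Apply $\mathrm d$ to the first identity in (7), multiply by $F$, and use that identity again. Since $\mathrm dW_\theta=W_\theta e_\theta$, we get
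$$\sum_\theta W_\theta^2\,\mathrm dH_\theta+\sum_{\theta<\theta'}W_\theta W_{\theta'}\Big[(e_\theta-e_{\theta'})\wedge(H_\theta-H_{\theta'})+\mathrm dH_\theta+\mathrm dH_{\theta'}\Big]=0.$$
By (6) and (7), the term indexed by $\theta\le\theta'$ is annihilated, up to $\approx$, by $\Pi_{\lambda_\theta\lambda_{\theta'}}$. Call these terms $f_j$, and apply Lemma A.1 to the distinct numbers $\lambda_\theta\lambda_{\theta'}$. This gives polynomials $\tilde{\mathcal E}_j$ with balanced sum $\tilde{\mathcal R}$, and
$$\tilde{\mathcal R}f_j\approx\tilde{\mathcal E}_jf_j\approx\tilde{\mathcal E}_j\sum_{j'}f_{j'}=0.$$
Replace $\mathcal R$ by $\tilde{\mathcal R}\mathcal R$ and $H_\theta$ by $\tilde{\mathcal R}H_\theta$. Then (7) still holds, and
$$\mathrm dH_\theta\approx0,\qquad(e_\theta-e_{\theta'})\wedge(H_\theta-H_{\theta'})\approx0.$$

Taking $\theta'=0$ shows that $H_a-H_0\approx\alpha_ae_a$, where $\alpha_a$ is the $a$-th component of $H_a-H_0$. Taking two nonzero states then shows that $\alpha_a\approx\alpha_1$ for all $a\geq1$. Consequently $\mathrm d\alpha_1\wedge e_a\approx0$ for both $a=1$ and $a=2$, so $\mathrm d\alpha_1\approx0$. This is where we use $m\ge2$.

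Put $\hat c(z)=\langle\alpha_1(\cdot,z),\psi_0\rangle$. For $\psi\in C_c^\infty(X)$, integrating one coordinate at a time writes $\psi-(\int\psi)\psi_0$ as the divergence of a field supported in $X$, with $C^s$ norm at most $C\Lambda^{m+1}\|\psi\|_{C^s}$. Thus $\alpha_1\approx\hat c$. With $U=\mathcal RS-\hat c\,G(w)$, (7) now gives
$$H_a-H_0\approx\hat c\,e_a,\qquad\mathrm dU\approx H_0.\tag{8}$$

*Step 3: a first bound on $\hat c$.* Each $W_\theta H_\theta$ is a fixed combination of bounded shifts of $F\,\mathrm dS$, and $0\le S\le1$. Integration by parts gives
$$|\langle H_\theta,\psi_0(\cdot-x_*)\rangle|\le C\,(F/W_\theta)\big|_{x=x_*}.$$
Let $Y=Y_{[N]}<NK$, attained in coordinate $a$, and take $x_*=\min(-Y,L-2)\mathbf1$. At this point $F\le1$, $W_0=\pi_0$ and $W_a=\pi_ae^{\min(0,Y+L-2)}$. By (8) and (2),
$$|\hat c|\le C(1+e^{-Y-L}),\qquad|\hat c\,\nabla G(w)|\le C\quad\text{for all }x\in X.\tag{9}$$

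*Step 4: arbitrary differences.* Fix $t_1,\dots,t_N\in[-L+K,K/2]^m$. Let $\mathsf T_k$ shift $z_k$ by $t_k$, and put $\Delta=\prod_k(\mathsf T_k-1)$. The relations in this step hold uniformly in $t$, wherever $z$ and $z+t$ both lie in $Z^N$ at distance at least $C$ from the boundary.

For each state $\theta$, the operator $(\mathsf T_k-e^{t_k^\theta})\prod_{\theta'\ne\theta}(\sigma_k-\lambda_{\theta'})$ annihilates all of $e^{z_k^0},\dots,e^{z_k^m}$. Apply the product of these operators over $k$ to the first identity in (7). The left side becomes $\approx0$ by Lemma C.1. The terms with $\theta'\ne\theta$ become $\approx0$ by (6) and (7). The remaining term gives
$$\Big(\prod_{\theta'\ne\theta}\Pi_{\lambda_{\theta'}/\lambda_\theta}\Big)\Delta H_\theta\approx0.$$
Let $\mathcal Q$ be the product of $\Pi_{\lambda_{\theta'}/\lambda_\theta}$ over all ordered pairs $\theta\ne\theta'$. By (8),
$$\mathcal Q\Delta\,\mathrm dU\approx0,\qquad\mathcal Q\Delta\hat c\approx0.\tag{10}$$

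*Step 5: removing $\mathcal Q$ and $\mathcal R$.* Take $\mathcal Q'$ and $\mathcal R'$ from Lemma A.2. They shift by $O(\log\Lambda)=o(K)$, so all points used below stay in the permitted region.

Fix $x\in[-K,L-K]^m$ and put $u(z)=\bar U(x,z)-\bar U(0,z)$. By (9), $|u|\le C\Lambda$. Smoothing (10) and integrating along the segment from $0$ to $x$ gives $|\mathcal Q\Delta u|\le\Lambda^Ce^{-\Lambda}$. Applying $\mathcal R'\mathcal Q'$ at $z=0$ gives
$$(\Delta\mathcal R'u)(0)=O(\Lambda^{-3}).$$

Put $c=\mathcal R'\hat c$. Since $\mathcal R'$ preserves $y_{[N]}$, the function $c$ satisfies (9), and $\mathcal R'U=S-c\,G(w)+O(\Lambda^{-4})$. By (9), smoothing changes $c\,G(w)$ by $O(\Lambda^{-3})$. Hence, at $z=0$,
$$\Delta\big[\bar S(x,z)-\bar S(0,z)\big]=\Delta\Big[c(z)\big(G(x+y_{[N]})-G(y_{[N]})\big)\Big]+O(\Lambda^{-3}).\tag{11}$$
If all $t_k\in[-K/2,K/2]^m$, then (9) bounds $\hat c$ by a constant at every point involved. The same inversion applied to (10) then gives $(\Delta c)(0)=O(\Lambda^{-3})$.

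*Step 6: subsets.* Lemma C.1 allows $\nu_k=\delta_0$. So for each nonempty $J\subseteq[N]$, Steps 1–5 apply with $z_k$ frozen at $0$ for $k\notin J$. They give a function $c^J$ satisfying (11) with $\Delta_J=\prod_{k\in J}(\mathsf T_k-1)$ in place of $\Delta$. For $J=\emptyset$, Lemma C.1 gives this directly, with $c^\emptyset=0$.

Every function $f$ satisfies $f(t)=\sum_J(\Delta_Jf)(0)$. Summing (11) over $J$ therefore proves (4) at $z=t$, with
$$c_I(t)=\sum_{J\supseteq I}(-1)^{|J\setminus I|}c^J(t^I),$$
where $t^I$ is $t$ with the entries outside $I$ set to zero. The bound (5) follows from (9). The last claim follows from $\sum_Ic_I(t)=\sum_J(\Delta_Jc^J)(0)$. ∎

### C.3 The size of the coefficients

**Lemma C.3.** *Fix $\rho$, and put $\gamma_J=\sum_{I\subseteq J}c_I$. Uniformly for $z\in[-\rho,\rho]^{mN}$ and all $I,J$,*
$$|\gamma_J(z)|\le\frac{1+o(1)}\Lambda,\qquad c_I(z)=O(1/\Lambda).$$

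*Proof.* Let $\Gamma=\max_J|\gamma_J(z)|$. Möbius inversion gives $|c_I(z)|\le2^N\Gamma$.

Fix $J$. Apply (4) with $x=(L-2K)\mathbf1$, after replacing $z_k$ by $-(L-K)\mathbf1$ for each $k\notin J$. If $I\not\subseteq J$, then $Y_I\le-L+K+N\rho$. By (2) and (5), the $I$-th term is then at most
$$C(1+e^{-Y_I-L})\,e^{Y_I+L-2K}=o(1)$$
in absolute value. If $I\subseteq J$, then $c_I$ is unchanged and its bracket equals $L-2K+O(1)$. The left side of (4) lies in $[-1,1]$, so
$$(L-2K)\,|\gamma_J(z)|\le1+C\Gamma+o(1).$$
Maximize over $J$ and use $L-2K-C=(1-o(1))\Lambda$. ∎

The next lemma removes the smoothing and covers datasets other than the $D_x$.

**Lemma C.4.** *For every consistent $\mu$ and every $D$ with $|x_D|\le\rho$,*
$$|g(D)-\bar g(x_D)|\le C(\Lambda^{-2}+\omega),\qquad\text{where }\ \omega=\sup_{|x-x_D|\le1/\Lambda}|\bar g(x)-\bar g(x_D)|.$$

*Proof.* Let $|x-x_D|\le1/\Lambda$. Averaging (1) and using that $q$ is Lipschitz gives
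$$q(x)\cdot(g(D)-\bar g(x))\le C\Lambda^{-3},\qquad q(x_D)\cdot(g(D)-\bar g(x))\ge-\epsilon.$$
Put $v=g(D)-\bar g(x_D)$. Taking $x=x_D$ gives $q(x_D)\cdot v=O(\Lambda^{-3})$. Subtracting the two inequalities gives
$$(q(x)-q(x_D))\cdot v\le C(\Lambda^{-3}+\omega/\Lambda).$$
The vectors $q(x)-q(x_D)$ cover a ball of radius $1/(C\Lambda)$ about $0$ in the hyperplane of vectors with sum zero. So $v$ is within $C(\Lambda^{-2}+\omega)$ of a constant vector. The bound on $q(x_D)\cdot v$ controls the constant. ∎

### C.4 Proofs of the theorems

**Proof of Theorem 5.1(2).** The rule has cap $B$, and the lemmas apply with $\epsilon=0$ for every large $\Lambda$. Fix $\rho$. By (4), (2) and Lemma C.3, for each $z$,
$$\sup_{|x|\le\rho+1}|\bar S(x,z)-\bar S(0,z)|\to0\qquad\text{as }\Lambda\to\infty.$$
For any consistent $\mu$, dominated convergence gives $\sup_{|x|\le\rho+1}|\bar g(x)-\bar g(0)|\to0$. By Lemma C.4, $g(D)-\bar g(0)\to0$ whenever $|x_D|\le\rho$. Since $g(D)$ does not depend on $\Lambda$ and $\rho$ is arbitrary, $g(D)=g(D')$ for all $D,D'$. ∎

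**Proof of Theorem 5.4.** Let $M$ be the sum over $I$ of the images of the signed measures $c_I\,\mu^{\otimes I}$ under the maps $y_I$. It is supported in a fixed compact set, and $\|M\|=O(1/\Lambda)$ by Lemma C.3. Integrating Lemma C.2 in state $\theta$ gives, for bounded $x$,
$$\bar g_\theta(x)-\bar g_\theta(0)=\int e^{y^\theta}\big[G(x+y)-G(y)\big]\,dM(y)+O(\Lambda^{-3}),\qquad\int e^{y^\theta}dM=O(\Lambda^{-3}).$$
Thus $\omega=O(\Lambda^{-2})$ in Lemma C.4. Writing $x=x_D$ and $x'=x_{D'}$, we obtain
$$F(x)\,\mathrm{Loss}_i(D,D')=-\int F(x+y)\log\frac{F(x'+y)}{F(x+y)}\,dM(y)+O(\Lambda^{-2}).\tag{12}$$
This proves part 1.

For part 2, choose $a$ such that $z^a$ is not $\mu$-almost surely zero. Since $\int e^{z^a}d\mu=1$, Jensen's inequality gives $\beta:=\int e^{z^a/2}d\mu<1$. Put $\mu'=e^{z^a/2}\mu$. Expanding $\gamma_J$ shows that
$$\int e^{y^a/2}dM=\sum_I\int c_I\,d\mu'^{\otimes I}=\sum_J(1-\beta)^{N-|J|}\int\gamma_J\,d\mu'^{\otimes J}.$$
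The weights $(1-\beta)^{N-|J|}\beta^{|J|}$ with $J\ne[N]$ sum to $1-\beta^N$, and $\gamma_{[N]}=O(\Lambda^{-3})$. Let $M_*$ be a weak limit of $\Lambda M$ along a subsequence. By Lemma C.3,
$$\Big|\int e^{y^a/2}dM_*\Big|\le1-\beta^N,\qquad\int e^{y^a}dM_*=0.\tag{13}$$

Given $D$, the density of $D_{-i}$ with respect to $\mu^{\otimes N}$ is $F(x+y_{[N]})/F(x)$. So $F(x)\,\mathrm{KL}_i(D,D')$ is exactly the main term of (12) with $\mu^{*N}-\delta_0$ in place of $M$. With $\Omega=\kappa(\mu^{*N}-\delta_0)-M_*$, the hypothesis of part 2 gives
$$\int F(x+y)\log\frac{F(x'+y)}{F(x+y)}\,d\Omega(y)\ge0\qquad\text{for all }x,x'.$$
Take $x^a=s$ and $x'=x+e_a$, and send the other coordinates of $x$ to $-\infty$. Put
$$f(s)=\pi_0+\pi_ae^s,\qquad k(s)=f(s)\log\frac{f(s+1)}{f(s)}-\pi_ae^s.$$
Since $\int e^{y^a}d\Omega=0$, we get $\int k(s+y^a)\,d\Omega(y)\ge0$ for all $s$.

With $p=\pi_ae^s/f(s)$, we have $k(s)=f(s)\,[\log(1-p+pe)-p]$. Hence $0<k(s)\le C\min(1,e^s)$, and $\int e^{-s/2}k(s)\,ds$ is finite and positive. Multiplying the last inequality by $e^{-s/2}$ and integrating over $s$ gives $\int e^{y^a/2}d\Omega\ge0$. By (13),
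$$\kappa(1-\beta^N)\le-\int e^{y^a/2}dM_*\le1-\beta^N,$$
so $\kappa\le1$. ∎

**Proof of Theorem 5.5.** Take $\Lambda=\log(1/\epsilon)/C_0$. The derivation of (12) uses only the standing assumptions of this appendix, so the loss is $O(1/\Lambda)$. The matching rule is given in Appendix B. ∎

**Proof of Corollary 6.1.** Fix a history of the first $T-1$ days. The total payment is then a bounded function of the day-$T$ reports. It satisfies the truthfulness inequality at $D$ for every consistent distribution that gives positive probability to the history and to $D$.

By (3), with $\Lambda$ large enough, some finitely supported consistent $\mu'$ charges all the points involved. For an arbitrary consistent $\mu$, apply the inequality to $(1-t)\mu+t\mu'$ and let $t\to0$. The loss is a polynomial in $t$, so the inequality holds for $\mu$. The day-$T$ payment is thus a bounded truthful one-time rule. After an affine rescaling, Theorem 5.1(2) applies to it. ∎
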